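% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification1200
\pagewidth{6.5 true in}
\pageheight{9.25 true in}
\NoBlackBoxes
\def\F{{\Bbb F}_2}
\def\Z{{\Bbb Z}_2}
\def\rr{{\frak r}}
\def\tr{\operatorname{tr}}
\topmatter
\title
Binary digits of class numbers, and the number of imaginary quadratic fields sharing one
\endtitle
\endtopmatter
\document

\noindent Gauss's class number problem concerns the imaginary quadratic fields with a prescribed class number $h$. Their number ${\Cal F}(h)$ is finite by a theorem of Heilbronn, and Watkins [18] determined it for $h\le 100$, but little is known when $h$ is large. Soundararajan [17] found the average order of ${\Cal F}(h)$, and conjectured that if $2^\lambda\Vert h$ then
$$
{\Cal F}(h)\asymp \frac{h}{\log h}\sum_{k\le\lambda}\frac{(2\log\log h)^{k}}{k!}. \tag{C}
$$
He proved that ${\Cal F}(h)\ll h^2(\log\log h)^4/\log h$, and raised the problem of improving the power of $\log h$. Holmin, Jones, Kurlberg, McLeman and Petersen [7] refined (C) for odd $h$. Lamzouri [10] sharpened the error term in the average, and pointed out that a saving of one logarithm is the limit of the method, which rests on moments of $L$-values. In this paper we improve the power of $\log h$, and we verify (C) on average, up to a factor $(\log h)^{o(1)}$, in a wide range of $\lambda$.

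We write $h(-d)$ for the class number belonging to the negative fundamental discriminant $-d$, and $\chi_{-d}$ for its character. Moments of $L(1,\chi_{-d})$ describe the leading digits of $h(-d)$. At the other end, genus theory says that the last $\omega(d)-1$ binary digits vanish. We shall show that the digits just above these also vary, independently of the leading ones, and that the number of such digits is proportional to $\omega(d)$.

\proclaim{Theorem 1} For every $\epsilon>0$ and all $h\ge2$ we have
$$
{\Cal F}(h)\ll_\epsilon \frac{h^2}{(\log h)^{11/8-\epsilon}}.
$$
\endproclaim

\proclaim{Theorem 2} As $H\to\infty$ we have, uniformly for $0\le\lambda\le1.98\log\log H$,
$$
\sum\Sb h\le H\\ 2^\lambda\Vert h\endSb{\Cal F}(h)=(\log H)^{o(1)}\,\frac{H^2}{2^\lambda\log H}\sum_{k\le\lambda}\frac{(2\log\log H)^k}{k!}.
$$
\endproclaim

The right side of (C) increases with $\lambda$ from $h/\log h$ to $h\log h$, and levels off at $\lambda=2\log\log h$. Theorem 2 follows it as far as $h(\log h)^{0.999}$. Genus theory alone gives the upper bound only for $\lambda\le(1+o(1))\log\log H$. Theorem 1 is of course still far from (C), and our method cannot save a power of $h$.

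Rosen and Silverman [15] asked about the number $N(C;X)$ of $d\le X$ for which the odd part of $h(-d)$ is at most $C$. In [17] this was shown to be $\ll X(\log\log X)^6/\log X$. Saving more than one logarithm lets us also allow two odd primes to occur to arbitrary powers.

\proclaim{Corollary 3} For fixed $C$ we have $N(C;X)\ll X/(\log X)^{11/8-\epsilon}$. Given two odd primes, the number of $d\le X$ for which $h(-d)$ has no other odd prime factor is $\ll X/(\log X)^{1/3}$.
\endproclaim

The proof writes $h(-d)$ as a $2$-adic determinant, whose reduction modulo $2$ is essentially R\'edei's. This formula is a concrete form of the equivariant main conjecture (see Flach [3]). The use of Fox calculus for such purposes comes from Koch [8], Morishita [13] and Mizusawa [12]. From Smith [16] we take the idea of varying several prime factors of $d$ at once, so that an alternating sum over a cube of discriminants is governed by a Frobenius element. We pass to cubes by repeated use of Cauchy's inequality, as in [1].

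This argument detects only the antisymmetric part of the inverse matrix. It therefore breaks down when the R\'edei matrix and its transpose have a common null vector, a difficulty related to one met by Koymans and Pagano [9]. Discarding such $d$ would limit the exponent in Theorem 1 to $5/4$. We treat them by rescaling the matrix, and by using the dihedral field attached to the common null vector.

We rely on one very recent result. Extending [14], Cureton and Thorner [2] proved that no Dedekind zeta function vanishes in $\text{Re}(s)>31/32$; see Liu [11] for a wider half-plane. Any fixed half-plane would serve.

Throughout, $X$ is large, $K=\log X$ and $L=\log\log X$. We fix a small $\delta>0$ and put $\delta_0=e^{-3/\delta}$. We write $A\lesssim B$ if $A\ll_\delta K^{\epsilon}B$, where $\epsilon\to0$ as $\delta\to0$.

The zero-free half-plane gives the Chebotarev theorem with a power saving (see [4]), which we use in the following form. Let $k/{\Bbb Q}$ be Galois of degree $n_k$, with the product of its ramified primes at most $\exp(K^{O(1)})$. Let $f$ be a class function on its Galois group with $|f|\le1$, and let $\exp(K^{\delta_0})\le Y\le2X$. Then the average of $f(\text{Frob}_p)$ over the primes $Y<p\le Y(1+K^{-3})$ is
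$$
(\text{the mean of }f)+O(n_k^2Y^{-1/100}). \tag{1}
$$
Similarly, Littlewood's argument gives a constant $A$ such that for $d\le 2X$
$$
L(1,\chi_{-d})=\Big(1+O\Big(\frac1K\Big)\Big)\prod_{\ell\le K^A}\Big(1-\frac{\chi_{-d}(\ell)}{\ell}\Big)^{-1}. \tag{2}
$$
In particular $\sqrt d/L\ll h(-d)\ll L\sqrt d$.

\medskip

We begin with the determinant. Choose a prime $\ell_0$ which is $-1$ modulo every odd prime up to $2X$, is $1$ modulo $2^{[X]}$, and modulo which $2$ is not a fourth power. This is possible since $2^{1/4}$ lies in no abelian field. Let $S$ consist of $\ell_0$ and the primes up to $2X$. Let $G$ be the Galois group of the maximal pro-$2$ extension of ${\Bbb Q}$ unramified outside $S\cup\{\infty\}$, and let $\kappa$ be the $2$-adic cyclotomic character.

The group $G$ is minimally generated by a complex conjugation $x_\infty$, an element $x_2$ of inertia at $2$ with $\kappa(x_2)=5$, and generators $x_p$ of inertia at the odd $p\in S$. Write $G=F/{\Cal N}$, with $F$ free pro-$2$ on these letters. Let $\xi_v:F\to\F$ be the dual characters, which correspond to ${\Bbb Q}(i)$ for $v=\infty$ and to ${\Bbb Q}(\sqrt v)$ otherwise. We extend characters linearly to $\Z[[F]]$. We write $(\ ,\ )_v\in\F$ for the Hilbert symbol, and $\partial_v$ for the Fox derivative with respect to $x_v$.

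The local Galois groups supply relators $\rr_\infty=x_\infty^2$ and $\rr_p=y_px_py_p^{-1}x_p^{-p}$, where $y_p\in F$ lifts a Frobenius element and $\xi_p(y_p)=0$. They also supply $\rr_2$, a word in lifts $z_1,z_2,z_3$ of the three generators of the local pro-$2$ group at $2$.

The group $H^2(G,\F)$ embeds in the Brauer group of the $S$-integers, whose classes are determined by local invariants with sum zero. Dually, the $\rr_v$ span ${\Cal N}/{\Cal N}^2[{\Cal N},F]$ and have sum zero there (compare [8]). Hence the $\rr_v$ with $v\ne2$ generate ${\Cal N}$ normally. Moreover there are units $\gamma_v\in\Z[[F]]$, with $\gamma_2=1$, such that $\sum\gamma_v\rr_v=0$ in ${\Cal N}^{\text{ab}}$. Thus every cocycle $\psi$ of $F$ with values in a pro-$2$ $G$-module satisfies
$$
\sum_v\gamma_v\psi(\rr_v)=0, \tag{3}
$$
and here, for odd $p$,
$$
\psi(\rr_p)=(1-x_p^p)\psi(y_p)+(y_p-1-x_p-\dots-x_p^{p-1})\psi(x_p). \tag{4}
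$$

Let $8<d\le2X$ and $\rho=\kappa\chi_{-d}$. Then $\rho(x_\infty)=1$ and $\rho(x_2)=\pm5$, while for odd $p$ we have $\rho(x_p)=-1$ if $p|d$ and $\rho(x_p)=1$ otherwise. For a cocycle $\psi:F\to\Z(\rho)$ and an odd $p|d$ put
$$
M_p(\psi)=\tfrac12\psi(\rr_p)=\psi(y_p)+\tfrac12(\rho(y_p)-1)\psi(x_p).
$$

We also put $M_2(\psi)=\sum_kg_k\psi(z_k)$, with $g_k$ defined as follows. By local duality, for any local character $\rho'$ the three values $\rho'(\partial\rr_2/\partial z_k)$ generate the same ideal as the values of $\rho'\kappa^{-1}-1$. If $\chi_{-d}(2)\neq1$, take $g_k=\frac12\rho(\partial\rr_2/\partial z_k)$. If $\chi_{-d}(2)=1$, twist $\rho$ by the unramified character sending Frobenius to a variable $\sigma$, divide the value of $\partial\rr_2/\partial z_k$ by $\sigma-1$, and set $\sigma=1$. In both cases the $g_k$ lie in $\Z$, are not all even, and depend only on the restriction of $\chi_{-d}$ to the local group. All the $M_v$ vanish on the coboundary $\rho-1$.

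Let $q$ be the largest prime factor of $d$. Let $V$ consist of $2$ and the odd prime factors of $d$ other than $q$. Define
$$
M=\big(M_v(\rho\circ\partial_w)\big)_{v,w\in V},\qquad R=M\bmod2.
$$
The reduction $R_v$ of $M_v$ is a linear form on quadratic characters, and $R_{vw}=R_v(\xi_w)$. We have $R_2(\alpha)=(\alpha,\eta)_2$ for some non-trivial local character $\eta$.

\proclaim{Lemma 4} We have $h(-d)=2^{\omega(d)-1}u\det M$, where $u\in\Z^\times$ satisfies
$$
u^{-1}\equiv\pm\rho(\gamma_qU)\prod\Sb p|d\\ p>2\endSb p\pmod{2^{[X/2]}}.
$$
Here $U$ is a unit of $\Z[[F]]$ independent of $d$, and the sign depends only on $\omega(d)$ and $\chi_{-d}(2)$.
\endproclaim

\demo{Proof} Let $\Delta\subset G^{\text{ab}}$ be the finite group generated by the $x_p$ with $p$ odd, and put
$$
\Lambda=\Z[[G^{\text{ab}}/\langle x_\infty\rangle]]=\Z[\Delta][[x_2-1]].
$$
The $2$-adic $L$-function gives an element $\Theta\in\Lambda$ whose value at an even character $\rho'=\kappa^k\chi$, with $k\ge1$ and $\chi$ of finite order, is $\frac12(\rho'(x_2)-1)L_S(1-k,\chi)$. Let ${\frak X}$ be the abelianization of the kernel of $G\to G^{\text{ab}}/\langle x_\infty\rangle$.

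We use the main conjecture at the prime $2$, proved by Wiles [19] and Greither [6], in the following form (see [5] for the passage between its forms). Invert $2$ and take the component at a character of $\Delta$. Then the characteristic ideal of ${\frak X}$ is generated by $\Theta$ if that character is trivial, and by $\Theta/(x_2-1)$ otherwise.

Put ${\Cal D}=\det(\partial_{p'}\rr_p)\in\Lambda$, with $p,p'$ running over the odd primes of $S$. Set $\Delta=1$ and reduce modulo $2$. By (4), ${\Cal D}$ becomes $\prod_p(y_p-1)\ne0$. So does $\Theta$ up to a unit, because with $S=\{2\}$ its value at $\kappa^2$ would be $1$.

The cokernel of the full Fox matrix is an extension of the augmentation ideal of $\Lambda$ by ${\frak X}$. Once $2$ is inverted we may drop the row and column $\infty$, and at each character of $\Delta$ we are over a principal ideal domain. So the characteristic ideal of ${\frak X}$ is generated by the maximal minors of $(\partial_w\rr_p)$, where $w\in S$ and $p\in S$ is odd. These minors are proportional to the elements $\pm(x_w-1)$, and ${\Cal D}$ is the minor omitting $w=2$. Therefore ${\Cal D}$ and $\Theta$ generate the same ideal there.

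By the Weierstrass preparation theorem over $\Z[\Delta]$, each of ${\Cal D}$ and $\Theta$ is a unit times a distinguished polynomial. The two polynomials agree at every character of $\Delta$, and so ${\Cal D}=U\Theta$ with $U$ a unit.

Now set $x_p=1$ for the odd $p\nmid d$. For each such $p$, the determinant acquires the factor $y_p-p$ by (4), and $\Theta$ acquires the Euler factor $1-y_p/p$. These are not zero divisors, and we cancel them. Absorbing $\prod_{p\in S,\,p>2}(-p)^{-1}$ into $U$ and evaluating at $\rho$, we get
$$
C_2=\rho(U)\prod\Sb p|d\\p>2\endSb(-p)\cdot\frac{\rho(x_2)-1}2\,(1-\chi_{-d}(2))\,h(-d). \tag{5}
$$
Here $C_v$ is the principal minor omitting $v$ of the matrix $(\rho(\partial_w\rr_{w'}))_{w',w|2d}$. This matrix has the right null vector $(\rho(x_w)-1)$ and, by (3), the left null vector $(\rho(\gamma_{w'}))$. Hence $(\rho(x_2)-1)C_q=-2\rho(\gamma_q)C_2$. If $\chi_{-d}(2)\ne1$ then $C_q=2^{|V|}\det M$, and the Lemma follows.

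If $\chi_{-d}(2)=1$, let ${\Cal G}$ be the Galois group of the maximal real $2$-extension of conductor $\ell_0$. Let $\sigma\in{\Cal G}$ be the Frobenius at $2$, which has order at least $2^{[X]-2}$. Repeat the last paragraph without setting $x_{\ell_0}=1$, and evaluate at $\rho$ times the natural character $G\to\Z[{\Cal G}]^\times$. Row $2$ of the resulting determinant has the factor $\sigma-1$. The other side is $1-\sigma$ times a multiple of the Stickelberger element of odd level $d\ell_0$, which is $2$-integral.

After removing $\sigma-1$ from both sides, they differ by a multiple of the norm element of $\langle\sigma\rangle$. So their values at the trivial character of ${\Cal G}$ agree modulo $2^{[X]-2}$. There the prime $\ell_0$ contributes $-2\ell_0$ to each side, since $\chi_{-d}(\ell_0)=-1$. The Lemma follows again.
\enddemo

\proclaim{Lemma 5} Suppose that $Ra=R^tb=0$. Extend $a$ and $b$ by zero outside $V$, and put $\alpha=\sum a_w\xi_w$. There is a unique quadratic character $\beta$ with $\beta(x_p)=b_p$ for all odd $p$, whose restriction at $2$ is $b_2\eta$. We have $(\alpha,\beta)_v=0$ for all $v$. If $p|d$ is odd and $a_p=b_p=0$ (for instance if $p=q$), then $\alpha(y_p)=\beta(y_p)=0$.
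\endproclaim

\demo{Proof} There is one choice of $\beta(x_2)$ and $\beta(x_\infty)$ which makes $\beta+b_2\eta$ unramified at $2$. By Hilbert reciprocity, $0=\sum b_vR_v(\xi_2)=(\xi_2,\beta+b_2\eta)_2$, so this unramified character is trivial.

For odd $p|d$ and any character $\alpha'$ we have $(\alpha',\beta)_p=b_pR_p(\alpha')+c_p\alpha'(x_p)$, with a constant $c_p$ which equals $\beta(y_p)$ when $b_p=0$. The form $\sum b_vR_v$ vanishes on the $\xi_w$ with $w\in V$ and on $(\rho-1)/2$, and hence on $\xi_q$. Reciprocity for $\alpha'=\xi_p$ now gives $c_p=0$.

Finally $R_v(\alpha)=0$ for $v\in V$, and so also for $v=q$ by (3). The remaining assertions follow, since $\alpha$ is even.
\enddemo

\medskip

Next we divide the discriminants into boxes. We shall use the standard estimate
$$
\sum_{d\le2X}\prod_{p|d}f(p)\ll\frac XK\exp\Big(\sum_{p\le2X}\frac{f(p)}p\Big), \tag{6}
$$
valid for bounded $f\ge0$. Write $d=d_0p_1\cdots p_rq$, where $d_0$ is the part of $d$ composed of primes up to $\exp(K^{\delta_0})$. Cut the larger primes into intervals $(Y,Y(1+K^{-3})]$. With $O(XK^{-2})$ exceptions, every $d\le X$ satisfies
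$$
\omega(d_0)\le\delta L,\qquad r\le4L,\qquad \log q\ge K^{1-\delta_0},
$$
and has $p_1,\dots,p_r,q$ in distinct intervals. For the first two conditions use (6), with $f=1/\delta_0$ on the small primes and with $f=e$ respectively. The other two are standard.

A {\it box} is obtained from such a $d$ by letting $p_1,\dots,p_r,q$ vary in their intervals and in their residue classes modulo $8$. We identify the index sets $V$ across a box. Let $P\subset V$ be the set of indices of the $p_i$. Split it into $P_1$ and $P_3$ according to $p_i\bmod4$, with sizes $r_1$ and $r_3$. Put $n=|V|$ and $m=4\lceil5\delta L\rceil$, so that $n-r\le m/16$.

For $J\subset P$, let $J_{(k)}$ be the set of $i\in J$ with $\log p_i>2^kK^{\delta_0}$ throughout the box. Let $j(J)$ be the least of the numbers $[\frac12\log_2K]$ and $k+|J_{(k)}|$, for $k\ge0$. This is the number of digits which the primes in $J$ will control.

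Call a function of the box {\it acceptable} if its sum over all boxes, weighted by their sizes, is $\lesssim XK^{-3/8}$. By (6), $A_1^{r_1}A_3^{r_3}$ is acceptable for positive constants with $A_1+A_3\le5/4$. Likewise
$$
{\Cal E}=K^{-1/2}+4^{-r_3}+\sum_{0\le k\le L}2^{-k}\,(3/4)^{|P_1\cap P_{(k)}|}\,2^{-|P_3\cap P_{(k)}|} \tag{7}
$$
is acceptable, because the primes outside $P_{(k)}$ contribute a factor $\lesssim2^k$ to (6). Call a box {\it regular} if each subgroup of index $2$ in $({\Bbb Z}/8)^\times$ omits at least $10m$ of the $p_i$. Taking $f=1/4$ outside such a subgroup, we see that the indicator function of the irregular boxes is acceptable.

Put $T=K^{1-2\delta_0}$ and
$$
\Sigma(d)=\sum\Sb\ell\le K^A\\ \ell\nmid2d_0\endSb c_\ell\,\chi_{-d}(\ell),\qquad c_\ell=\frac12\log\frac{\ell+1}{\ell-1}.
$$
Let $\mu$ be the uniform probability measure on the box, multiplied by a weight $W$. For Theorem 2 we take $W=1$ and $W_0=1$. For Theorem 1 we take, as in [17], a Fej\'er kernel
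$$
W(d)=\frac1T\int_{-T}^T\Big(1-\frac{|\theta|}T\Big)e^{i\theta(\Sigma(d)-\Sigma_0)}\,d\theta,\qquad W_0=\frac{L^2}T .
$$
By (2), the values of $\Sigma(d)$ for $d$ in the box with $h(-d)=h$ lie in an interval of length $O(1/K)$. So we may choose $\Sigma_0$ with $W\ge1/2$ at all of them.

Within a box, $R$ is determined by the Legendre symbols $(\frac{p}{p'})$, where $p>p'$ are odd prime factors of $d$ and $p\nmid d_0$. Let ${\Bbb P}$ be the law of $R$ when these symbols are independent and uniform. Then
$$
\mu(R=R_0)\ll W_0\,{\Bbb P}(R_0), \tag{8}
$$
with asymptotic equality when $W=1$.

To see this, expand $e^{i\theta\Sigma}=\prod_\ell(\cos\theta c_\ell+i\chi_{-d}(\ell)\sin\theta c_\ell)$ in quadratic characters. The coefficients have total size at most $\exp(TL)$. Average over $q$, and then over the $p_i$ in decreasing order, using (1). Only the term $\prod\cos\theta c_\ell$ survives. Its absolute value has integral $\ll L^2$, since for $L^2\le|\theta|\le T$ there are $\gg|\theta|/\log|\theta|$ factors with $2|\theta|<\ell<4|\theta|$.

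\medskip

We come to the main estimate. A {\it cell} is a subset of a box obtained by fixing $R$ and the values $\xi_w(\gamma_{p_i})$, for $i\in P$ and $w\in V\cup\{\infty\}$. There are $\exp(O(L^2))$ cells. For $J\subset P$, let $M^J$ be obtained from $M$ by doubling the rows in $J$ and the columns in $J$.

Given a cell, call a matrix $B$ over $\Z$ {\it active for} $J$ if its reduction modulo $2$ is of one of the following two types.

\roster
\item"(I)" It vanishes outside $J\times J$, and the sums $B_{ik}+B_{ki}$, for distinct $i,k\in J$, are not all equal.
\item"(II)" There are vectors $\hat a,\hat b$ with $B_{wv}=\hat a_w\hat b_v$ outside $J\times J$. The vectors $a,b$ obtained by replacing their coordinates in $J$ by zero satisfy $Ra=R^tb=0$, and $a_v=b_v=1$ for some $v\in P$. Finally, with $\beta$ as in Lemma 5, the sums $\hat a_i+\hat b_i+\beta(\gamma_{p_i})$, for $i\in J$, are not all equal.
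\endroster

\noindent The values $\beta(x_2)$ and $\beta(x_\infty)$ are constant on the box, so $\beta(\gamma_{p_i})$ is constant on the cell. We write $e(\cdot)$ for the standard character of ${\Bbb Q}_2/\Z$.

\proclaim{Proposition 6} Let ${\Cal C}$ be a cell, let $B$ be active for $J$, and let $3\le j\le j(J)$. Then for every integer $b_0$,
$$
\Big|\int_{\Cal C}e\Big(\frac{\tr(BM^J)}{2^{j+2}}+\frac{b_0u}{2^j}\Big)d\mu\Big|\le\exp(-L^4).
$$
The same holds for $j=2$ if $B\bmod2$ vanishes outside $J\times J$ and is not symmetric.
\endproclaim

\demo{Proof} We select indices $I=\{1,\dots,j\}\subset J$, relabelling as necessary. In type (I) we arrange that $B_{13}+B_{31}\not\equiv B_{23}+B_{32}\pmod 2$. In type (II) we arrange that the sums in the definition differ at $i=1$ and $i=2$. When $j=2$ we arrange that $B_{12}\not\equiv B_{21}$, and we treat this case as type (I).

For the indices $4,\dots,j$ we take those with the largest remaining primes in $J$, in increasing order. By the definition of $j(J)$,
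$$
\log p_s\ge2^{s-4}K^{\delta_0}\qquad(1\le s\le j). \tag{9}
$$
Fix the $p_i$ with $i\notin I$, and call the indices in $V\setminus I$ fixed. A {\it cube} is a choice of distinct primes $p_i,p_i'$ for each $i\in I$. Together with $q$ it gives $2^j$ points of the box, and $\nabla$ denotes the alternating sum over them. In the first three steps we suppose that all these points lie in ${\Cal C}$.

{\it Step 1: the phase on a cube.} Consider the functions on the cube whose differences in any $k$ directions are divisible by $2^k$, for every $k$. They form a closed ring, which contains the $i$-th prime and all the $\rho(x_v)$. By Lemma 4, therefore, $\nabla u\equiv0\pmod{2^j}$.

The terms $\frac12(\rho(y_p)-1)$ on the diagonal of $M$ do not depend on $q$, because $\rho(y_p)=\pm p$ and the sign is determined by $R$. The other terms are values of the power series $\partial_wy_v$ or $\sum g_k\partial_wz_k$ in the variables $x_{v'}-1$, all of which take even values. The monomials not involving $x_q-1$ contribute an amount independent of $q$.

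A monomial in the $(v,w)$ entry survives $\nabla$ only if it involves $x_{p_i}-1$ or $x_{p_i'}-1$ for each $i\in I\setminus\{v,w\}$. Taking the doubled rows and columns into account, we find that
$$
\nabla\tr(BM^J)\equiv(\text{a quantity independent of }q)+2^{j+1}\phi(q)\pmod{2^{j+2}}, \tag{10}
$$
where $\phi(q)=\sum B_{wv}\phi_{vw}\in\F$. The sum is over $v,w\in I\cup(V\setminus J)$, excluding $v=w\in I$. The term $\phi_{vw}$ is the sum, over the $2^j$ vertices, of the coefficient of $(x_q-1)\prod_{i\in I\setminus\{v,w\}}(x_{p_i}-1)$ in the series for the $(v,w)$ entry.

{\it Step 2: a Galois representation.} In type (I) put $\hat a=\hat b=0$ and $\alpha=\beta=0$. In type (II) let $\alpha,\beta$ be as in Lemma 5. For $v,w\in I\cup(V\setminus J)$ choose columns $A_w$ and rows $A_v'$ over $\F$, of length $j+1$, with $B_{wv}\equiv A_v'A_w$. We do this so that their first coordinates are $\hat a_w$ and $\hat b_v$, and their other coordinates vanish unless the index lies in $I$. Let $\bold e$ be the first basis vector, and put $A_i''=A_i'+\beta(\gamma_{p_i})\bold e^t$.

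Let ${\Cal O}=\F[t_1,\dots,t_j]/(t_1^2,\dots,t_j^2)$, and write $t_{I'}=\prod_{i\in I'}t_i$. Define a representation $\varphi$ of $F$ over ${\Cal O}$ by $\varphi(x_{p_i})=\varphi(x_{p_i'})=1+t_iN_i$ for $i\in I$, where
$$
N_i=\pmatrix0&A_i''&0\\0&1&A_i\\0&0&0\endpmatrix,\qquad\text{and by}\qquad
\varphi(x)=\pmatrix1&\beta(x)\bold e^t&0\\0&1&\alpha(x)\bold e\\0&0&1\endpmatrix
$$
for every other generator $x$. Thus $\varphi$ does not depend on $q$, and $\varphi(x_q)=1$. Let $\varphi_{I'}(g)$ be the coefficient of $t_{I'}$ in $\varphi(g)$. We impose the following conditions for all non-empty $I'\subset I$.

\roster
\item"(a)" $\varphi_{I'}$ vanishes at the $z_k$, and at $y_p$ and $\gamma_p$ for every fixed odd $p$.
\item"(b)" $\varphi_{I'}$ vanishes at $y_p$ and $\gamma_p$ when $p\in\{p_i,p_i'\}$ and $i\notin I'$.
\item"(c)" $\varphi_{I'}(y_q)=0$ for $I'\ne I$. In type (II), $\varphi_I(y_q)$ also vanishes outside its upper right corner.
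\endroster

\noindent We claim that $\varphi$ then factors through $G$, and that
$$
\phi(q)=\text{the corner entry of }\varphi_I(y_q). \tag{11}
$$

The constant term of $\varphi$ kills every $\rr_v$, since $(\alpha,\beta)_v=0$. By (a), this disposes of all $v\ne2$ other than the $p_i$ and $p_i'$. For $p\in\{p_i,p_i'\}$, condition (b) and Lemma 5 show that modulo $t_i$ the matrix $\varphi(y_p)-1$ is supported in the corner. So $\varphi(y_p)$ commutes with the involution $\varphi(x_p)$, and $\varphi(\rr_p)=1$. Thus $\varphi$ factors through $G$.

Let $\psi=(\psi_1,\psi_2,\xi_q)^t$ be the cocycle for $\varphi$ which is $(0,0,1)^t$ at $x_q$ and zero at the other generators. Let $\vartheta$ be the scalar character in the middle block of $\varphi$, and let $\Psi$ be the block to its right. Put
$$
\dot\Psi=\sum_w\dot\vartheta(\partial_w\,\cdot\,)\Psi(x_w),
$$
where $\dot\vartheta$ is the linear extension of $\xi_q\vartheta$. The map $\dot\vartheta$ extracts from a power series the terms linear in $x_q-1$, replacing $x_{p_i}-1$ and $x_{p_i'}-1$ by $t_i$ and all other variables by $0$. So by Step 1, $\phi(q)$ is the coefficient of $t_I$ in
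$$
A_2'\sum_kg_k\dot\Psi(z_k)+\sum\Sb p\in V\setminus J\\p>2\endSb A_p'\dot\Psi(y_p)+\sum_{i\in I}t_iA_i'\big(\dot\Psi(y_{p_i})+\dot\Psi(y_{p_i'})\big). \tag{12}
$$
(In the first term, and in $b_2$ below, the subscript refers to the prime $2$.) The function $\dot\Psi+\psi_2+\xi_q\Psi$ is a cocycle for $\vartheta$ which vanishes on the generators, so it is zero. By (a) and (b), $\xi_q\Psi$ contributes nothing to the coefficient of $t_I$. We may therefore replace $\dot\Psi$ by $\psi_2$ in (12).

Now take the coefficient of $t_I$ in the first coordinate of (3), and consider the places in turn.

For $p\in\{p_i,p_i'\}$, (4) gives $\psi(\rr_p)=t_iN_i\psi(y_p)$. By (b), the first coordinate of $\gamma_p\psi(\rr_p)$ is
$$
t_i(A_i''+\beta(\gamma_p)\bold e^t)\psi_2(y_p)=t_iA_i'\psi_2(y_p),
$$
up to a constant multiple of $t_i$. For odd $p\in V\setminus J$, (4) and (a) similarly give $A_p'\psi_2(y_p)$, up to a constant.

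At $2$ we have $\psi(\rr_2)=\sum\varphi(\partial\rr_2/\partial z_k)\psi(z_k)$, and by (a) these matrices are constant with zero diagonal. For any local character $\alpha'$,
$$
\sum_k\beta(\partial\rr_2/\partial z_k)\alpha'(z_k)=(\alpha',\beta)_2=b_2R_2(\alpha').
$$
Hence $\beta(\partial\rr_2/\partial z_k)=b_2g_k$, and we obtain the first term of (12).

At $q$ we have $\psi(\rr_q)=(\varphi(y_q)-1)(0,0,1)^t$. In type (I) this is a multiple of $t_I$. In type (II) it is supported in the first coordinate, since $\alpha(y_q)=0$. In either case $\gamma_q$ fixes it. The other places contribute zero, and (11) follows.

{\it Step 3: the sum over $q$.} Under (c) the matrix $\varphi(y_q)$ is central in $\varphi(G)$; in type (II) this uses $\alpha(y_q)=\beta(y_q)=0$. So the function equal to $(-1)^{\phi(q)}$ when (c) holds, and to $0$ otherwise, is a class function of $\text{Frob}_q$. We show that it changes sign on multiplication by a certain commutator.

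The commutator of $1+t_{I'}Z$ and $1+t_{I''}Z'$ is $1+t_{I'}t_{I''}[Z,Z']$. The matrix $[N_1,N_2]$ has zero diagonal, blocks $A_1''+A_2''$ and $A_1+A_2$ above the diagonal, and corner $A_1''A_2+A_2''A_1$. A further bracket with $N_l$ preserves those two blocks, and replaces the corner by $A_l''(A_1+A_2)+(A_1''+A_2'')A_l$.

Bracket with all the remaining indices of $I$, taking $3$ last. This gives a commutator with image $1+t_IZ$. In type (I) the corner of $Z$ is $1$, as required. In type (II) we take one more commutator, with a generator $x_v$ for which $a_v=b_v=1$. The result differs from $1$ only in the corner. That entry is $t_I$ times the sum of the first coordinates of $A_1,A_2,A_1'',A_2''$, and this sum is $1$.

For a fixed cube, the requirement that all its points lie in ${\Cal C}$ restricts only some Legendre symbols of $q$. These are unaffected by a commutator, as is any further quadratic character. Apply (1) to the compositum of all the fields involved, which has degree $\exp(O(2^jL^2))$. It follows that the average of $(-1)^{\phi(q)}\chi(q)$ over $q$, restricted by these conditions and by (c), is
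$$
\ll\exp(-K^{1-\delta_0}/200), \tag{13}
$$
for every real character $\chi$ whose conductor is composed of primes up to $K^A$.

{\it Step 4: passing to cubes.} It suffices to bound, for each $|\theta|\le T$, the average over $p_1,\dots,p_j,q$ of
$$
f=1_{\Cal C}\,e^{i\theta\Sigma}\,e\Big(\frac{\tr(BM^J)}{2^{j+2}}+\frac{b_0u}{2^j}\Big).
$$
Say that a prime $\ell$ occurring in $\Sigma$ survives $s$ steps if $(\frac{p_ip_i'}{\ell})=-1$ for all $i\le s$. Let $D_s$ be the sum of $\min(1,2^jT/\ell)$ over these primes. Call step $s$ good if $p_s\ne p_s'$ and
$$
D_s\le D_s^*:=2^{j-s}(1+1/j)^sTL.
$$
Note that $D_0\le D_0^*$.

Suppose that $D_{s-1}\le D_{s-1}^*$ but $D_s>D_s^*$. Then the sum defining $D_{s-1}$, twisted by $(\frac{p_sp_s'}\ell)$, exceeds $D_{s-1}^*/j$ in size. By (1) and (9) its $2k$-th moment over $p_s,p_s'$ is at most
$$
(2kD_{s-1}^*)^k+O\big((D_{s-1}^*)^{2k}\exp(-2^sK^{\delta_0}/2000)\big).
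$$
Take $k=2^s\lceil L^5\rceil$, and recall that $2^s\le\sqrt K$. We find that, whatever the earlier good choices, step $s$ is bad with probability at most $\exp(-2^sL^5)$.

Define ${\Cal I}_s$ as follows. Duplicate $p_1,\dots,p_s$, and multiply together the $2^s$ values of $f$, conjugating those at odd vertices. Multiply by the indicator that the first $s$ steps are good and that (a), (b), (c) hold for all $I'\subset\{1,\dots,s\}$. (In (b), only $p_i$ is present when $i>s$.) Then average over all the variables.

Each condition with $\max I'=s$ says that a certain matrix, depending on the other variables, takes the same value at $p_s$ and at $p_s'$. This is because $t_s^2=0$, so that the letters $x_{p_s}$ and $x_{p_s'}$ contribute additively to $\varphi_{I'}$. These matrices have $O(2^sL^3)$ entries in all.

In ${\Cal I}_{s-1}$, split the sum over $p_s$ according to the values of these entries. Apply Cauchy's inequality to the values and to all the other variables. This gives
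$$
|{\Cal I}_{s-1}|^2\le\exp(O(2^sL^3))\big(|{\Cal I}_s|+\exp(-2^sL^5)\big).
$$

In ${\Cal I}_j$ only the surviving primes occur in $\nabla\Sigma$, each with coefficient $\pm2^jc_\ell$. So $e^{i\theta\nabla\Sigma}$ is a combination of real characters of $q$, with coefficients of total size at most $\exp(2D_j^*)\le\exp(6TL)$. By (10) and (13), $|{\Cal I}_j|\le\exp(-K^{1-\delta_0}/300)\le\exp(-2^jL^5)$. Hence $|{\Cal I}_0|\le\exp(O(L^4)-L^5)$, which proves the Proposition.
\enddemo

\medskip

It remains to find active matrices. Call $(a,b)$ a {\it twin} if $Ra=R^tb=0$ and $a_P=b_P\ne0$, where a set as subscript denotes restriction. Put $J(a)=\{i\in P:a_i=0\}$.

Under ${\Bbb P}$, the block $R_{PP}$ is independent of the other entries of $R$, and is uniform on a coset of the symmetric matrices. (Its diagonal is supplied by the symbols $(\frac q{p_i})$.) The matrix $R_{PP}+R_{PP}^t$ is $1$ at pairs of distinct elements of $P_3$, and $0$ elsewhere.

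Condition on the other entries. Given $s$ vectors with independent restrictions to $P$, the probability that each has a prescribed image under $R$, or under $R^t$, is at most
$$
2^{-sr+s(s-1)/2}. \tag{14}
$$
For a twin, the coordinates outside $P$ determine $(R_{PP}+R_{PP}^t)a_P$, and so leave at most two choices for $a_{P_3}$. Therefore, for any function $g\ge0$ on $\F^{P_1}$,
$$
{\Bbb E}\sum_{\text{twins}}g(a_{P_1})\lesssim2^{-r_3}\cdot(\text{the mean of }g). \tag{15}
$$
With (7) this gives
$$
2^{-j(P)}+{\Bbb E}\sum_{\text{twins}}\big(2^{-j(J(a))}+2^{-|J(a)|}+2^{-r_3}\big)\lesssim{\Cal E}. \tag{16}
$$

Let $2^{e(J)}$ be the largest elementary divisor of $M^J$, and put $B^J=2^{e(J)}(M^J)^{-1}$.

\proclaim{Lemma 7} In a regular box the following hold outside a set of measure $\lesssim W_0{\Cal E}$. The corank of $R$ is at most $2m$. Restriction to $P$ is injective on the kernels of $R$ and $R^t$. There is at most one twin. Either for $J=P$, or for $J=J(a)$ with $(a,b)$ the twin, the matrix $B^J$ is active and $e(J)\ge2$.
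\endproclaim

\demo{Proof} We first show that each of four properties of $R$ fails with probability $\lesssim{\Cal E}$, given the preceding ones. By (8) we may then assume them.

(A) {\it Every block $R_{UU'}$ with $U,U'\subset P$ has rank greater than $\min(|U|,|U'|)-m$.}

We may suppose that $|U|\le|U'|$. There are $\ll2^{m(|U|-m)}$ subspaces of $\F^U$ of dimension $m$. Each annihilates the block with probability at most $2^{-m|U'|+m^2/2}$. So (A) fails with probability $\ll4^r2^{-m^2/2}$. Note that (A) bounds the corank of $R$ by $2m$.

(B) {\it If $f\ne0$ and $f_P=0$, then $R^tf\ne0$, and $Rf$ has more than $m$ non-zero entries.}

If $f$ involves an odd prime, then $(Rf)_P$ and $(R^tf)_P$ are each uniform, and failure has probability $\lesssim2^{-r}$. If $f$ is supported at $2$, then $(Rf)_i$ is given by $(\frac2{p_i})$, and we use regularity. Row $2$ of $R$ is non-zero, by regularity if $\eta$ is ramified, and because $R_{22}=1$ if it is not.

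(C) {\it There is no set $I\subset P$ of size $m$ with vectors $f_i$ ($i\in I$) such that $Rf_i$ is the $i$-th basis vector, and $f_i(k)+f_k(i)$ has the same value $c$ for all distinct $i,k\in I$.}

By (B) the restrictions of such $f_i$ to $P$ are independent. Condition on the entries outside $R_{PP}$, which fixes $R+R^t$. For given $I$ and $c$, there are $2^{mn-m(m-1)/2}$ tuples with $f_i(k)+f_k(i)=c$. A tuple which occurs must also satisfy $f_i^t(R+R^t)f_k=c$.

For a random tuple, the restrictions of the $(R+R^t)f_i$ to $P_3\setminus I$ are independent, and each is uniform on an affine space of dimension at least $8m$ once the other coordinates are given. The first $m/2$ of them span a space of dimension at least $m/4$, except with probability at most $2^{-m^2}$. Then the other $m/2$ vectors satisfy the quadratic conditions with probability at most $2^{-m^2/8}$. By (14), the probability that (C) fails is $\ll2^{r+m(n-r)-m^2/8}\le2^{r-m^2/16}$.

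(D) {\it For every twin $(a,b)$ the set $J=J(a)$ has at least $10m$ elements. Moreover, if $Ra'=R^tb'=0$ and $a_J'=b_J'$, then $a'\in\{0,a\}$ and $b'\in\{0,b\}$.}

The first assertion follows from (16). If the second fails, then by (B) one of three things happens.

\roster
\item"(i)" The vectors $a_P,a_P',b_P'$ are independent. There are $\lesssim2^{2r-|J|}$ choices for $(a',b')$.
\item"(ii)" One of $a_P',b_P'$ is independent of $a_P$ and vanishes on $J$. There are $\lesssim2^{r-|J|}$ choices for that vector.
\item"(iii)" There is a second twin. There are $\lesssim2^{r_1}$ choices for it.
\endroster

\noindent By (14), these multiply the contribution of $(a,b)$ to the count in (15) by $\lesssim2^{-|J|}+2^{-r_3}$. As in (16), the total is $\lesssim{\Cal E}$. Property (D) implies that there is at most one twin.

We need one further property, which concerns $M$ modulo $4$.

(E) {\it If the twin has lifts with $M\tilde a\equiv M^t\tilde b\equiv0\pmod4$, then $\frac12(\tilde a_i+\tilde b_i)+\beta(\gamma_{p_i})$ is not constant modulo $2$ on $J=J(a)$.}

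Fix a cell. Let $E$ run over the symmetric matrices over $\F$ which have zero diagonal and are supported on $P\times P$. By the case $j=2$ of Proposition 6, the distribution of $M\bmod4$ is invariant under the translations by $2E$, with an error $O(\exp(-L^4/2))$.

Suppose that (E) fails for both $M$ and $M+2E$. Subtracting the lifts, we find $f,f'$ with $Ea=Rf=R^tf'$ and $f+f'$ constant on $J$. So $(f,f+f')$ lies in the kernel of the map
$$
(f,g)\mapsto(R+R^t)f+R^tg,
$$
defined on the pairs with $g$ constant on $J$. Its domain has dimension $2r-|J|+O(m)$. By (A), applied to $P\setminus J$ and $P_1$, its rank is at least $r_3+\min(r_1,r-|J|)-O(m)$. So its kernel has $\lesssim2^{r-|J|}+2^{r-r_3}$ elements.

Since $Ea$ is uniform on a set of $2^{r-1}$ vectors, (E) fails for a proportion $\lesssim2^{-|J|}+2^{-r_3}$ of each orbit. By (8) and (16) we may assume (E).

Now write $M$ in Smith normal form, with elementary divisors $2^{e_1}\le\dots\le2^{e_n}$. Then
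$$
B:=2^{e_n}M^{-1}=\sum_i2^{e_n-e_i}\tilde a^{(i)}(\tilde b^{(i)})^t,
$$
where the $\tilde a^{(i)}$ and the $\tilde b^{(i)}$ are bases of $\Z^n$, and $M\tilde a^{(i)}\equiv M^t\tilde b^{(i)}\equiv0\pmod{2^{e_i}}$. We shall use the following remark. A matrix $Z$ over $\F$ of size at least $10m$ and rank at most $2m$, whose sums $Z_{ik}+Z_{ki}$ ($i\neq k$) are all equal, is symmetric.

If $e_n=0$, then $B^P$ is of type (I) by (C), and $e(P)=2$. Let $e_n\ge1$. By (B), $B_{PP}\bmod2$ has the same rank as $B\bmod2$, which lies between $1$ and $2m$. If it is not symmetric then $B^P$ is of type (I), and $e(P)=e_n+2$. If it is symmetric then its row and column spaces agree. By (D) we then have $B\equiv ab^t\pmod2$, where $(a,b)$ is the twin. In this case put $J=J(a)$.

If $e_n=1$, the columns of $B/2$ indexed by $J$ are integral, and $M$ sends them to basis vectors. By (C), $B^J$ is of type (I), and $e(J)=2$.

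If $e_n\ge2$ and $e_{n-1}=e_n-1$, then $B_{JJ}/2$ is congruent modulo $2$ to the sum of $\tilde a^{(i)}_J(\tilde b^{(i)}_J)^t$ over the $i$ with $e_i=e_n-1$. By (D) this is neither zero nor symmetric. So $B^J$ is again of type (I), and $e(J)=e_n+1$.

In the remaining case $e_n\ge2$ and $B\equiv\tilde a^{(n)}(\tilde b^{(n)})^t\pmod4$. Then $e(J)=e_n$, and $B^J$ is of type (II) by (E). The vectors $\hat a,\hat b$ are obtained from $\tilde a^{(n)},\tilde b^{(n)}$ by halving the coordinates in $J$.
\enddemo

Two observations convert Proposition 6 into upper bounds. First, let $Z\equiv Z'\pmod{2^k}$ be matrices over $\Z$, with $k\ge1$, and suppose that $2^k$ is not an elementary divisor of $Z'$. Then
$$
Za\equiv Z^tb\equiv0\pmod{2^{k+1}}\quad\Longrightarrow\quad b^t(Z'-Z)a\equiv0\pmod{2^{k+1}}. \tag{17}
$$
Indeed $Z'a\equiv0\pmod{2^k}$, so there is $a'\equiv a\pmod2$ with $Z'a'\equiv0\pmod{2^{k+1}}$, and we may replace $a$ by $a'$ in the conclusion.

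Second, for a subset ${\Cal A}$ of a cell, let ${\Cal A}(J,j)$ be the set of points of the cell which agree with some point of ${\Cal A}$ in $(M^J\bmod2^{j+1},\,u\bmod2^j)$. Let $3\le j\le j(J)$. Suppose that for each such residue class there is an $s$-dimensional space of matrices $B$ modulo $2$, with all non-zero members active, such that $\tr(BM^J)\bmod2^{j+2}$ is constant on the points of ${\Cal A}$ in the class. Then
$$
\mu({\Cal A}(J,j+1))\le2^{-s}\mu({\Cal A}(J,j))+\exp(-L^4/2). \tag{18}
$$
To prove this, detect the residue class and the $s$ conditions by additive characters, and apply Proposition 6. The characters detecting the class do not change $B$ modulo $2$, and there are only $\exp(O(L^3))$ classes.

\demo{Proof of Theorem 1} Take $X=h^2(\log\log h)^3$, so that by (2) every $d$ with $h(-d)=h$ is at most $X$. Consider such $d$ in a regular box, outside the exceptional set of Lemma 7. Divide them according to the cell, the set $J$ given by that Lemma, and the elementary divisors of $M^J$ between $2^3$ and $2^L$. At most $2m$ elementary divisors of $M^J$ exceed $4$, so there are $\lesssim1$ possibilities for the last of these. Let ${\Cal A}$ be one of the parts.

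Let $3\le j\le j(J)$, and suppose that $2^{j+1}$ is not one of these elementary divisors. Take two points of ${\Cal A}$ in the same residue class, with matrices $M^J=Z,Z'$ and units $u,u'$. Let $B^J$ belong to the first. We claim that
$$
\tr\big(B^J(Z'-Z)\big)\equiv0\pmod{2^{j+2}}.
$$
If $e(J)>j+1$ this follows from (17) and the Smith normal form. If $e(J)<j+1$ then, since the class numbers are equal, Lemma 4 gives
$$
\frac u{u'}=\frac{\det Z'}{\det Z}\equiv1+2^{-e(J)}\tr\big(B^J(Z'-Z)\big)\pmod{2^{j+2-e(J)}}.
$$
The claim follows because $u\equiv u'\pmod{2^j}$ and $e(J)\ge2$.

Thus (18) applies with $s=1$ for all but $2m+2$ of the levels $j\le j(J)$. So, apart from a negligible error, $\mu({\Cal A})$ is $\lesssim2^{-j(J)}$ times the measure of the cell. Summing with (8) and (16), we find that
$$
\mu(h(-d)=h)\lesssim W_0{\Cal E}
$$
in a regular box. An irregular box has total measure $\ll W_0$. Since $W\ge1/2$ at the points being counted, and ${\Cal E}$ is acceptable, we conclude that
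$$
{\Cal F}(h)\lesssim XK^{-2}+W_0XK^{-3/8}\lesssim XK^{-11/8}.
$$
Taking $\delta$ small gives Theorem 1.
\enddemo

\demo{Proof of Theorem 2} Put $\tau=\lambda/L$ and $Q(\tau)=\tau\log\tau-\tau+1$. By Stirling's formula we must show that the sum is $H^2K^{-Q(\tau)+o(1)}$. For the upper bound take $X=H^2(\log\log H)^3$. When $\tau\le1$ it follows from the inequality $\omega(d)\le\lambda+1$ and the Hardy-Ramanujan estimate. When $1<\tau\le1.98$ we shall prove that
$$
\#\{d\le X:\ 2^\lambda|h(-d)\}\lesssim XK^{-Q(\tau)}. \tag{19}
$$

Work again in a regular box, outside the exceptional set of Lemma 7. Let $2^{e_1}\le\dots\le2^{e_n}$ be the elementary divisors of $M$, let $\nu$ be the corank of $R$, and put $s_k=\#\{i:e_i>k\}$. By Lemma 4, the condition $2^\lambda|h(-d)$ says that
$$
\sum_{k\ge0}s_k\ge\lambda-\omega(d)+1.
$$
Fix the cell, the set $J$, and the numbers $\min(e_i,[L])$, and let ${\Cal A}$ be the corresponding part. We consider the levels $3\le j\le j(J)$.

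Suppose first that $j\le e_{n-1}$, and that $k=j-1$ is none of the $e_i$. The right and left null vectors of $M$ modulo $2^{k+1}$ reduce modulo $2$ to spaces of dimension $s_k\ge2$. Choose a non-zero $a$ in the first space which does not belong to a twin. Then $a_Pb_P^t$ is of type (I) for every non-zero $b$ in the second. By (17), applied to $M$, we may use (18) for the set $P$ with $s=s_k$.

Suppose next that $e_{n-1}+2\le j\le e_n-2$. Then $2^{j+1}$ lies strictly between the two largest elementary divisors of $M^J$. By (17) we may use (18) for the set $J$ with $s=1$. Since ${\Cal A}(J,j)\subset{\Cal A}(P,j)$, the savings from the two ranges multiply.

If $e_n>j(J)$, we have gained a factor $2$ at all but $O(m)$ levels. If $e_n\le j(J)$, we have gained $2^{s_k}$ for all $k$, except for those among the $e_i$ and $O(1)$ others. The values of $s_k$ at distinct $e_i$ are distinct, so the omitted $s_k$ have sum at most $\nu^2/2+O(m)$. Thus $\mu({\Cal A})$ is, negligible errors aside,
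$$
\lesssim2^{-j(J)}+2^{\omega(d)-\lambda+\nu^2/2}
$$
times the measure of the cell.

There are $\ll2^{\nu(n-\nu)}$ subspaces of dimension $\nu$. If restriction to $P$ is injective on such a subspace, then $R$ annihilates it with probability at most $2^{-\nu(n-1)+\nu(\nu-1)/2}$. This follows from (14), together with the uniformity of the rows belonging to the odd primes dividing $d_0$. So the factor $2^{\nu^2/2}$ has average $\lesssim1$, and
$$
\mu(2^\lambda|h(-d))\lesssim{\Cal E}+\min(1,2^{\omega(d)-\lambda})\le{\Cal E}+\tau^{\omega(d)-\lambda}.
$$
Summing over boxes and using (6), we get $\lesssim XK^{-3/8}+XK^{-Q(\tau)}$. Since $Q(1.98)=0.3725\ldots<3/8$, this proves (19).

For the lower bound take $X=H^2/(\log\log H)^3$, and use the boxes with $d_0=1$ and $r=\lambda$. Choosing the $p_i$ below $\exp(K^{1-\delta_0})$ and then choosing $q$, we see that these contain $\gtrsim XK^{-1}L^\lambda/\lambda!$ discriminants. All of them have class number at most $H$. By R\'edei's criterion, $2^\lambda\Vert h(-d)$ if $R_{PP}$ is invertible. By (8) it suffices to show that this has probability $\gg1$.

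For bounded $r$, choose the diagonal entries one at a time to make the leading minors odd. For large $r$, let $N$ be the number of non-zero null vectors of $R_{PP}$. Then ${\Bbb E}N<1$, and ${\Bbb E}N^3\ll1$ by (14). Two independent vectors which are orthogonal for $R_{PP}+R_{PP}^t$ are both null with probability $2^{1-2r}$, and so ${\Bbb E}N(N-1)\gg1$. H\"older's inequality gives ${\Bbb P}(N\ge3)\gg1$, and ${\Bbb E}N<1$ then forces ${\Bbb P}(N=0)\gg1$. Letting $\delta\to0$ completes the proof.
\enddemo

\demo{Proof of Corollary 3} For $d\le X$ we have $h(-d)\ll L\sqrt X$. Each dyadic interval contains $O(1)$ integers with odd part at most $C$, so the first assertion follows from Theorem 1.

For the second, put $\lambda=[1.98L]$. By (19) there are $\ll XK^{-0.37}$ discriminants with $2^\lambda|h(-d)$. The remaining class numbers of the given shape take $O(LK)$ values in each dyadic interval. By Theorem 1 they account for $\ll XK^{-3/8+\epsilon}$ discriminants.
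\enddemo

\Refs
\ref\no1\by L. Babai, N. Nisan and M. Szegedy\paper Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs\jour J. Comput. System Sci.\vol45\yr1992\pages204--232\endref
\ref\no2\by Cureton and Thorner\paperinfo Preprint on the quasi-Riemann hypothesis for Dedekind zeta functions, version 2, Theorem 1.1\yr2026\endref
\ref\no3\by M. Flach\paper On the cyclotomic main conjecture for the prime $2$\jour J. Reine Angew. Math.\vol661\yr2011\pages1--36\endref
\ref\no4\by C. Frei, E. Sofos and M. Widmer\paper Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields\paperinfo arXiv:2610.18491\endref
\ref\no5\by R. Greenberg\paper On $p$-adic $L$-functions and cyclotomic fields II\jour Nagoya Math. J.\vol67\yr1977\pages139--158\endref
\ref\no6\by C. Greither\paper Class groups of abelian fields, and the main conjecture\jour Ann. Inst. Fourier\vol42\yr1992\pages449--499\endref
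\ref\no7\by S. Holmin, N. Jones, P. Kurlberg, C. McLeman and K. Petersen\paper Missing class groups and class number statistics for imaginary quadratic fields\paperinfo arXiv:1510.04387\endref
\ref\no8\by H. Koch\book Galois theory of $p$-extensions\publ Springer\yr2002\endref
\ref\no9\by P. Koymans and C. Pagano\paper On Stevenhagen's conjecture\paperinfo arXiv:2201.13424\endref
\ref\no10\by Y. Lamzouri\paper On the average of the number of imaginary quadratic fields with a given class number\paperinfo arXiv:1512.07134\endref
\ref\no11\by B. Liu\paper Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis\paperinfo arXiv:2610.26835\endref
\ref\no12\by Y. Mizusawa\paper On pro-$p$ link groups of number fields\paperinfo arXiv:1707.00113\endref
\ref\no13\by M. Morishita\paper Analogies between knots and primes, $3$-manifolds and number rings\paperinfo arXiv:0904.3399\endref
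\ref\no14\by OpenAI\paper The Quasi-Riemann Hypothesis: a zero-free half-plane $\text{Re}\,s>7/8$\paperinfo preprint\yr2026\endref
\ref\no15\by M. Rosen and J. H. Silverman\paper On the independence of Heegner points associated to distinct quadratic imaginary fields\jour J. Number Theory\vol127\yr2007\pages10--36\endref
\ref\no16\by A. Smith\paper $2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture\paperinfo arXiv:1702.02325\endref
\ref\no17\by K. Soundararajan\paper The number of imaginary quadratic fields with a given class number\jour Hardy-Ramanujan J.\vol30\yr2007\pages13--18\endref
\ref\no18\by M. Watkins\paper Class numbers of imaginary quadratic fields\jour Math. Comp.\vol73\yr2004\pages907--938\endref
\ref\no19\by A. Wiles\paper The Iwasawa conjecture for totally real fields\jour Ann. of Math.\vol131\yr1990\pages493--540\endref
\endRefs
\enddocument
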